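# A LINEAR DIFFERENTIAL INEQUALITY FOR LOCAL TIME: SHORT PROOFS FOR VALLOIS' EMBEDDING AND OPTIMAL STOPPING

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Cox, Hobson and Obłój which bounds $\mathbb E[F(L_\tau)]$ by $\mathbb E[H(B_\tau)]$, with equality for Vallois' Skorokhod embedding. Here $B$ is Brownian motion, $L$ is its local time at zero, $F$ is increasing and convex, and $H$ is explicit. The bound comes from integrating one first-order linear inequality for $\mathbb E[(L_\tau-l)^+]$. The only martingales needed are the two in Tanaka's formula, and they also yield the embedding and its uniform integrability. We impose no smoothness or growth condition on $F$, and the target law may be asymmetric and have atoms. A final, separate section solves the same authors' optimal stopping problem through a scalar differential equation.

**1. Introduction.** Let $B$ be a Brownian motion and $L$ its local time at zero. Our purpose is to simplify the proof of the sharp bound

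$$\mathbb E[F(L_\tau)]\le \mathbb E[H(B_\tau)] \tag{1}$$

of Cox, Hobson and Obłój [6]. Their main result has two halves. Theorem 2.6 of [6] attaches an explicit $H$ to an increasing convex $F$ and a pair of monotone boundaries $\phi_\pm$, and asserts (1) whenever $(B_{t\wedge\tau})$ is uniformly integrable. Theorem 2.7 chooses the boundaries from a centered law $\mu$, so that

$$\sigma=\inf\{t>0: B_t\notin(\phi_-(L_t),\phi_+(L_t))\} \tag{2}$$

embeds $\mu$ and gives equality in (1). Hence $\sigma$ maximizes $\mathbb E[F(L_\tau)]$ among uniformly integrable embeddings of $\mu$ (Corollary 2.8 of [6]). The embedding and its optimality are due to Vallois [13, 14].

Section 2 proves these three statements, with the same $H$ and the same boundaries, in three steps.

First, we take $F(l)=(l-k)^+$. For explicit functions $\Delta$ and $q_l$ built from $\phi_\pm$, optional stopping shows that $u(l)=\mathbb E[(L_\tau-l)^+]$ satisfies

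$$u'(l)+\Delta'(l)u(l)=\mathbb E[q_l(B_\tau)-1;\,L_\tau>l]\le\mathbb E[(q_l(B_\tau)-1)^+]. \tag{3}$$

Integrating (3) produces $H$, proves (1) and exhibits the case of equality.

Second, a general $F$ is a mixture of these payoffs, so Tonelli's theorem completes the proof of (1).

Third, the optional stopping identity behind (3) also gives the law of $(B_\sigma,L_\sigma)$. One change of variables then verifies the embedding.

The proof in [6] builds $H$ from its tangents. It locates their contact points, matches their intercepts on the two half-lines and recovers $F$ from them. It then shows by a double localization that an associated local martingale has mean zero when $F'$ is bounded, and removes the boundedness by truncation. The stopped law comes from excursion theory. None of these steps is needed here. Claisse, Guo and Henry-Labordère [4] find the same $H$ by stochastic control. They verify it along similar lines for Lipschitz $F$, and quote the embedding. Beiglböck, Cox and Huesmann [2] deduce the form of the optimizer from their general monotonicity principle, which does not supply the boundaries.

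The closest antecedent of our argument is in Obłój and Yor [9]; see also Obłój [8]. Following the classical bound for the maximum (Blackwell and Dubins [3]), they combine the identity $u(l)=\mathbb E[|B_\tau|;L_\tau>l]$ with a rearrangement inequality. This bounds $L_\tau$ in the excess wealth order when the law of $|B_\tau|$ is given. Our contribution is the linear, two-sided form (3), which handles atoms and asymmetry at no extra cost and delivers $H$ itself. Lemmas 2.1 and 2.4 below are classical, as is the use of martingales to compute stopped laws (Azéma and Yor [1], Jeulin and Yor [7], Vallois [13, 14]). We prove both lemmas in full. Our account of [7, 13, 14] relies on the descriptions in [6, 8].

Section 3 is not needed for the main result. It applies Lemma 2.1 to the optimal stopping problem of [6], Theorem 3.2.

NOTATION. The filtration satisfies the usual conditions, $B_0=0$, monotonicity is meant in the weak sense, and $0\cdot\infty=0$. We use the following standard facts (Revuz and Yor [12], Chapter VI). By Tanaka's formula, $2B^+-L$ and $2B^--L$ are martingales. The process $L$ is continuous and increasing, grows only on the zeros of $B$, and satisfies $L_t>0$ for $t>0$ and $L_\infty=\infty$. Thus $\rho_l=\inf\{t:L_t>l\}$ is finite, $B_{\rho_l}=0$, and $\{\tau\le\rho_l\}=\{L_\tau\le l\}$.

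A stopping time $\tau$ is called *UI* if $(B_{t\wedge\tau})$ is uniformly integrable. Such a time is a.s. finite, because $B$ does not converge.

**2. Convex bounds for the stopped local time.** The whole section rests on the following identity.

LEMMA 2.1. *Suppose that $\tau\wedge\rho_l$ is UI for every $l\ge0$, as is the case when $\tau$ is UI. Then for each sign and every Borel $f\ge0$,*

$$2\,\mathbb E[f(L_\tau)B_\tau^\pm;\,\tau<\infty]=\mathbb E\int_0^{L_\tau}f(l)\,dl. \tag{4}$$

PROOF. If $S$ is UI, letting $t\to\infty$ in $2\mathbb E[B^\pm_{t\wedge S}]=\mathbb E[L_{t\wedge S}]$ gives $2\mathbb E[B_S^\pm]=\mathbb E[L_S]$. For $S=\tau\wedge\rho_l$ this is (4) with $f=\mathbf 1_{[0,l]}$. The two sides of (4) therefore integrate $f$ against measures on $[0,\infty)$ with the same finite distribution function. □

2.1. *Call payoffs.* We fix boundaries as in [6].

ASSUMPTION (A). The functions $\phi_+$ and $-\phi_-$ are strictly positive and increasing on $(0,\infty)$, and

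$$\Delta(l)=\int_0^l\Big(\frac1{2\phi_+(r)}+\frac1{2|\phi_-(r)|}\Big)dr$$

is finite for every $l$ and tends to infinity with $l$.

Write $\Delta'$ for the integrand, and set

$$q_l(x)=\frac{x^+}{\phi_+(l)}+\frac{x^-}{|\phi_-(l)|},\qquad H_k(x)=e^{-\Delta(k)}\Big(|x|+\int_0^k e^{\Delta(l)}(q_l(x)-1)^+\,dl\Big).$$

PROPOSITION 2.2. *If $\tau$ is UI and $k\ge0$, then $\mathbb E[(L_\tau-k)^+]\le\mathbb E[H_k(B_\tau)]$. Equality holds if*

$$B_\tau\in\{\phi_-(L_\tau),\phi_+(L_\tau)\}\quad\text{a.s. on }\{\tau>0\}. \tag{5}$$

PROOF. Let $u(l)=\mathbb E[(L_\tau-l)^+]$. By (4), $u(0)=\mathbb E|B_\tau|<\infty$ and $\mathbb E[B_\tau^\pm;L_\tau>l]=u(l)/2$. Hence

$$\mathbb E[q_l(B_\tau);\,L_\tau>l]=\Delta'(l)u(l).$$

Also $u$ is Lipschitz, with $u'(l)=-\mathbb P(L_\tau>l)$ a.e. So $e^\Delta u$ is absolutely continuous on $[0,k]$, and for a.e. $l$,

$$(e^{\Delta}u)'(l)=e^{\Delta(l)}\,\mathbb E[q_l(B_\tau)-1;\,L_\tau>l]\le e^{\Delta(l)}\,\mathbb E[(q_l(B_\tau)-1)^+]. \tag{6}$$

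Integrating over $[0,k]$ gives the bound. Under (5), monotonicity of $\phi_\pm$ gives $q_l(B_\tau)\ge1$ on $\{L_\tau>l\}$ and $q_l(B_\tau)\le1$ on its complement. Then (6) is an equality. □

2.2. *General convex payoffs.* Let $F:[0,\infty)\to\mathbb R$ be increasing and convex, with right derivative $F'$. Let $\nu$ be the probability measure with $\nu([l,\infty))=e^{-\Delta(l)}$. Allowing the value $+\infty$, put

$$c=\int F'\,d\nu,\qquad \delta(l)=e^{\Delta(l)}\int_l^\infty(F'(r)-F'(l))\,\nu(dr),$$

$$H(x)=F(0)+c|x|+\int_0^\infty\delta(l)(q_l(x)-1)^+\,dl. \tag{7}$$

This is the function of [6], where $c$ is called $\Sigma(0)$. Indeed, $q_l(x)$ decreases in $l$, so for $c<\infty$ the last integral equals $\sup_{l>0}\int_0^l\delta(r)(q_r(x)-1)\,dr$. This turns (7) into formula (17) of [6].

THEOREM 2.3. *Under Assumption* (A), *every UI stopping time satisfies $\mathbb E[F(L_\tau)]\le\mathbb E[H(B_\tau)]$. Equality holds under* (5).

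PROOF. Let $\kappa$ be the measure on $[0,\infty)$ with $\kappa([0,l])=F'(l)$. By Tonelli's theorem,

$$c=\int e^{-\Delta(k)}\kappa(dk),\qquad \delta(l)=e^{\Delta(l)}\int_{(l,\infty)}e^{-\Delta(k)}\kappa(dk),$$

and therefore

$$F(l)=F(0)+\int(l-k)^+\kappa(dk),\qquad H(x)=F(0)+\int H_k(x)\,\kappa(dk).$$

Integrate Proposition 2.2 against $\kappa$. □

2.3. *Centered target laws.* To attain the bound we first find the law of the pair stopped at the time $\sigma$ in (2).

LEMMA 2.4. *Under Assumption* (A), *$0<\sigma<\infty$ a.s., $\sigma$ satisfies* (4) *and* (5), *and*

$$\mathbb P(L_\sigma\in dl,\ \pm B_\sigma>0)=\frac{e^{-\Delta(l)}}{2|\phi_\pm(l)|}\,dl. \tag{8}$$

PROOF. On $\{0<\sigma<\infty\}$ the boundaries are bounded away from zero near time $\sigma$, so $B_\sigma\ne0$. Then $L$ is constant near $\sigma$, and continuity of $B$ gives $B_\sigma\in\{\phi_\pm(L_\sigma)\}$.

Up to $\sigma\wedge\rho_l$ the path stays in $[\phi_-(l),\phi_+(l)]$, so Lemma 2.1 applies. Write $T(l)=\mathbb P(L_\sigma>l)$. Replacing $f$ by $f/|\phi_\pm|$ in (4) gives

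$$\mathbb P(L_\sigma\in dl,\ \pm B_\sigma>0)=\frac{T(l)}{2|\phi_\pm(l)|}\,dl\qquad\text{on }(0,\infty).$$

Adding the two signs, $T(l)=T(0)-\int_0^lT(r)\Delta'(r)\,dr$. Thus $T=T(0)e^{-\Delta}$, and $\sigma<\infty$ a.s. because $\Delta(\infty)=\infty$.

It remains to show that $T(0)=\mathbb P(\sigma>0)$ equals $1$. The exit time $\sigma_\varepsilon$ for the wider boundaries $\phi_\pm(\cdot\vee\varepsilon)$ is strictly positive, so the preceding calculation gives $\mathbb P(L_{\sigma_\varepsilon}\ge l)\ge e^{-\Delta(l)}$. The two pairs of boundaries agree at a time $t>0$ once $\varepsilon<L_t$, so $\sigma_\varepsilon\downarrow\sigma$ as $\varepsilon\downarrow0$. Hence $\mathbb P(L_\sigma\ge l)\ge e^{-\Delta(l)}$, and we let $l\downarrow0$. □

Now let $\mu$ be a centered probability measure with $\mu(\{0\})=0$. The measure $|x|\mu(dx)$ gives the two half-lines the same mass $s_*\in(0,\infty)$. Let $b_\pm$ be its quantile functions, read outwards from zero. That is, $b_+$ and $-b_-$ are strictly positive and increasing on $(0,s_*)$, and for Borel $f\ge0$,

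$$\int f\,d\mu=\sum_\pm\int_0^{s_*}\frac{f(b_\pm(s))}{|b_\pm(s)|}\,ds. \tag{9}$$

This pairing of the half-lines by first moment is familiar; see Pinelis [11], and Cox and Hobson [5] for a related parametrization of Vallois' embedding. Define

$$p(s)=\int_s^{s_*}\Big(\frac1{b_+(r)}+\frac1{|b_-(r)|}\Big)dr,\qquad \lambda(s)=\int_0^s\frac{2\,dr}{p(r)},\qquad \phi_\pm(\lambda(s))=b_\pm(s). \tag{10}$$

By (9), $p(0)=1$, and by monotonicity, $p(s)=O(s_*-s)$ as $s\uparrow s_*$. So $\lambda$ is an increasing $C^1$ bijection of $[0,s_*)$ onto $[0,\infty)$, and (10) defines $\phi_\pm$ on all of $(0,\infty)$.

THEOREM 2.5. *The boundaries* (10) *satisfy Assumption* (A). *Their exit time $\sigma$ is UI, $B_\sigma\sim\mu$, and $\mathbb E[F(L_\sigma)]=\int H\,d\mu$ for every increasing convex $F$.*

PROOF. The substitution $l=\lambda(s)$ gives

$$\Delta(\lambda(s))=\int_0^s\frac{-p'(r)}{p(r)}\,dr=-\log p(s).$$

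This proves (A), and shows that $\frac12e^{-\Delta(l)}dl=ds$. The right-hand side of (8) thus becomes $ds/|b_\pm(s)|$, and (9) says that $B_\sigma\sim\mu$.

By (4) with $f=1$,

$$\mathbb E|B_{t\wedge\sigma}|=\mathbb E[L_{t\wedge\sigma}]\uparrow\mathbb E[L_\sigma]=\mathbb E|B_\sigma|<\infty.$$

By Scheffé's lemma the martingale $(B_{t\wedge\sigma})$ converges in $L^1$, so $\sigma$ is UI. Since $\sigma$ satisfies (5), Theorem 2.3 gives the equality. □

COROLLARY 2.6. *If $\tau$ is UI and $B_\tau\sim\mu$, then $\mathbb E[F(L_\tau)]\le\mathbb E[F(L_\sigma)]$ for every convex $F:[0,\infty)\to\mathbb R$.*

PROOF. For increasing $F$, combine Theorems 2.3 and 2.5. Both local times have mean $\int|x|\,d\mu$, so we may add a linear function to $F$. This covers every $F$ with finite right derivative at zero. Otherwise, replace $F$ on $[0,1/n]$ by a supporting line at $1/n$ and use monotone convergence. Both local times are a.s. positive, since $\mu(\{0\})=0$. □

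This completes the proof of the main result. The following remarks match it with the statements in [6].

REMARK (The boundaries). Let $G$ be the distribution function of $\mu$ and $a_*=G(0)$. In [6], $\alpha(a)$ is defined for $a>a_*$ by $\int_{a_*}^aG^{-1}=\int_{\alpha(a)}^{a_*}|G^{-1}|$. Call this common value $s$. Then we may take $b_+(s)=G^{-1}(a)$ and $b_-(s)=G^{-1}(\alpha(a))$, and we get $p(s)=1-a+\alpha(a)$. So $\lambda(s)$ is the quantity $\xi(a)$ of [6], and (10) gives the boundaries used there.

REMARK (An atom at zero). Suppose $0<\mu(\{0\})<1$. As in [6], use an independent coin to stop at time zero with probability $\mu(\{0\})$, and otherwise use $\sigma$ for $\mu$ conditioned on $\mathbb R\setminus\{0\}$. This UI embedding satisfies (5), so it too gives equality in Theorem 2.3.

REMARK (The pathwise inequality). The superhedging inequality of [6] can be read off afterwards. Suppose $c<\infty$, and put

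$$Y_t(l)=q_l(B_t)\mathbf 1_{\{L_t>l\}}-\Delta'(l)(L_t-l)^+,\qquad M_t=c(|B_t|-L_t)+\int_0^\infty\delta(l)Y_t(l)\,dl.$$

Each $Y(l)$ is a martingale, being a linear combination of the increments of $2B^\pm-L$ after $\rho_l$. Up to $\rho_n$ only $l<n$ contributes, and $\delta\Delta'$ is integrable on $(0,n)$. So $M$ is a local martingale by Fubini's theorem. Integrating the derivative of $e^{\Delta(l)}(L_t-l)^+$ over $[0,k]$, multiplying by $e^{-\Delta(k)}$ and integrating against $\kappa$ gives

$$F(L_t)+M_t=F(0)+c|B_t|+\int_0^{L_t}\delta(l)(q_l(B_t)-1)\,dl\le H(B_t).$$

**3. Optimal stopping with a running cost.** In this section $\beta>0$ is continuous on $\mathbb R$, and $F\ge0$ is increasing and $C^1$ on $[0,\infty)$, but need not be convex. Consider

$$V=\sup_{\tau\in\mathcal T_\beta}v(\tau),\qquad v(\tau)=\mathbb E\Big[F(L_\tau)-\int_0^\tau\beta(B_s)\,ds\Big].$$

Here $\mathcal T_\beta$ consists of the stopping times for which the integral has finite mean. By recurrence, they are a.s. finite.

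In [6] this problem is solved through a singular system of two differential equations, in analogy with Peskir's maximality principle [10]. We keep two ideas from [6]: comparison with tangents, and approximation by solutions which reach zero. We take the common intercept of the tangents as the unknown, which leaves one equation with a continuous, monotone right-hand side.

Let $J''=2\beta$ with $J(0)=J'(0)=0$. For $w\ge0$ put

$$g(x)=xJ'(x)-J(x)=2\int_0^xz\beta(z)\,dz,\qquad \gamma_\pm(w)=\inf_{x>0}\frac{J(\pm x)+w}{x},\qquad h=\frac{\gamma_++\gamma_-}2.$$

The functions $\gamma_\pm$ are nonnegative, increasing, concave and upper semicontinuous, and they vanish at zero. So $h$ is continuous and increasing, with at most linear growth. Set $h=0$ on $(-\infty,0)$.

The tangent to $J$ at $x$ has intercept $-g(x)$, so $\gamma_\pm(g(x))=|J'(x)|$ when $\pm x>0$. Hence

$$D(x,w)=J(x)+w-\gamma_+(w)x^+-\gamma_-(w)x^-$$

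is nonnegative and vanishes at $w=g(x)$. Since $\gamma_\pm$ increase,

$$0\le D(x,w)\le w-g(x)\qquad\text{when }w\ge g(x). \tag{11}$$

Our equation is

$$w'(l)=h(w(l))-F'(l). \tag{12}$$

THEOREM 3.1. *If* (12) *has no nonnegative solution on $[0,\infty)$, then $V=\infty$. Otherwise it has a least one, $w_*$, and $V=F(0)+w_*(0)$. In that case*

$$\tau_*=\inf\{t\ge0:g(B_t)\ge w_*(L_t)\}$$

*is the increasing limit of times $\tau_m\in\mathcal T_\beta$ with $v(\tau_m)\uparrow V$, and it is optimal if it belongs to $\mathcal T_\beta$.*

PROOF. Let $\tau$ be a finite stopping time, and let $w\ge0$ solve (12) on a closed interval containing $0$ and the values of $L_\tau$. Put $\theta_n=\tau\wedge\inf\{t:|B_t|+L_t\ge n\}$. By Itô's formula the expected cost up to $\theta_n$ is $\mathbb E[J(B_{\theta_n})]$. Apply (4) with $f=\gamma_\pm\circ w$, and use $\int_0^lh(w(r))\,dr=w(l)+F(l)-w(0)-F(0)$. This gives

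$$v(\theta_n)=F(0)+w(0)-\mathbb E[D(B_{\theta_n},w(L_{\theta_n}))]. \tag{13}$$

Monotone convergence of the reward and of the cost now shows that $V\le F(0)+w(0)$ for every nonnegative solution $w$ on $[0,\infty)$.

By Peano's theorem and linear growth, for each integer $m\ge1$ there is a solution $w_m$ on $[0,m]$ with $w_m(m)=0$. It is nonnegative, since a solution cannot increase while it is negative. Extend it by zero beyond $m$, and set

$$\tau_m=\inf\{t\ge0:g(B_t)\ge w_m(L_t)\}\le\rho_m.$$

Up to $\tau_m$ we have $g(B_t)\le w_m(L_t)$, with equality at $\tau_m$. By (11), the last term of (13) for $(\tau_m,w_m)$ tends to zero by bounded convergence. As $F(L_{\tau_m})\le F(m)$, we obtain

$$\tau_m\in\mathcal T_\beta,\qquad v(\tau_m)=F(0)+w_m(0).$$

Since $h$ increases, the difference of two solutions stays positive once it is positive. Comparing values at $m$, we see that $w_m\le w_{m+1}$ and that $w_m$ lies below every nonnegative solution on $[0,\infty)$. Let $w_*=\lim w_m$. If $w_*(0)=\infty$, there is no such solution and $V=\infty$.

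If $w_*(0)<\infty$, the estimate $w_m'\le C(1+w_m)$ bounds the $w_m$ locally uniformly. Passing to the limit in the integrated form of (12) shows that $w_*$ is a solution, and hence the least nonnegative one. The upper and lower bounds on $V$ now agree.

Finally, $\tau_m$ increases to some $S\le\tau_*$. By Dini's theorem $w_m\to w_*$ locally uniformly, so $g(B_S)=w_*(L_S)$ on $\{S<\infty\}$. Thus $S=\tau_*$. If $\tau_*\in\mathcal T_\beta$, monotone convergence gives $v(\tau_*)=V$. □

REMARK. To recover Theorem 3.2 of [6], note that the system (27)–(29) there says that $w=g(\phi_+)=g(\phi_-)$ solves (12). Put $\bar g=\min\{g(\infty),g(-\infty)\}$. Since $g'(x)=2x\beta(x)$, the set $\Phi$ of pairs in [6] corresponds, preserving order, to the solutions with $w<\bar g$ on $[0,\infty)$ and $w>0$ on $(0,\infty)$. We read the system on $(0,\infty)$ when $w(0)=0$, since it is then singular at the origin. We read strict increase of $F$ as $F'>0$ on $(0,\infty)$, as the proof in [6] does.

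If $\Phi\ne\varnothing$, then $w_*$ exists and $w_*<\bar g$. It has no zero in $(0,\infty)$, because at such a point $0=w_*'=-F'$. So it gives the minimal element of $\Phi$, the value is $F(0)+g(\phi_+(0))$, and Theorem 3.1 gives alternatives (i) and (ii) of [6]. (The integral in formula (34) there should carry a factor $2$.)

Condition (32) of [6] says that $\bar g=\infty$. If also $V<\infty$, the solution started from $w_*(0)+1$ exists on $[0,\infty)$ and is at least $w_*+1$, so $\Phi\neq\varnothing$. Under (32), therefore, $\Phi=\varnothing$ forces $V=\infty$.
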